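\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\GL}{\operatorname{GL}}

\title{On partial orders of Engel groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that an orderable Engel group may carry a bi-invariant partial order
that extends to no bi-invariant total order. This answers Problem~3.18 in the
list of Bludov, Glass, Kopytov \& Medvedev. For each $d \geqslant 2$, we give an
example on $d$ generators which is residually torsion-free nilpotent and whose
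subgroups on $d-1$ generators are nilpotent. We also construct finitely
generated non-nilpotent Engel groups in which every partial order does extend.
\end{abstract}

\maketitle

\section*{Introduction}

When can a partial order on a group be completed into a total one? How much
commutativity does this require?

All orders in this paper are invariant under left and right multiplication. A
group is \emph{orderable} if it has a total order. It is \emph{fully orderable},
or an \emph{$O^{\ast}$-group}, if each of its partial orders extends to a total
order. The difference between these notions can be read on products of
conjugates. In a total order, any two products of conjugates of an element $a$
have the same sign, namely that of $a$. In a partial order, one may have
\begin{equation}\label{eq-basic}
  a^{g_1} \cdots a^{g_m} > 1 > a^{h_1} \cdots a^{h_n}.
\end{equation}
Ohnishi showed \cite{Ohnishi} that an orderable group is fully orderable exactly
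when none of its partial orders displays such an inequality.

Mal'cev proved \cite{Malcev} that torsion-free locally nilpotent groups are fully
orderable. The same holds for orderable metabelian groups, by a theorem of
Kokorin. On the other hand, non-Abelian free groups and certain soluble groups are
orderable but not fully orderable. We refer to \cite{MuRhem} for these results.

The classical weakening of local nilpotency is the Engel condition. A group is
\emph{Engel} if for any two of its elements $g,h$, there is an $n \geqslant 1$ for
which the commutator
\[ [g,{}_n h] := [\cdots[[g,h],h],\ldots,h], \]
with $n$ occurrences of $h$, is trivial. The list of unsolved problems of Bludov,
Glass, Kopytov and Medvedev asks \cite[Problem~3.18]{BGKM} whether all orderable
Engel groups are fully orderable. This is true if $n$ can be chosen independently
of $(g,h)$, for then the group is nilpotent by a theorem of Kim and Rhemtulla
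\cite{KimRhem}. It is also true for soluble groups, because soluble Engel groups
are locally nilpotent \cite{Gruenberg}. Both cases reduce to Mal'cev's theorem, and
we know of no earlier result on the problem beyond the locally nilpotent case.

Golod \cite{Golod} constructed Engel groups that are not locally nilpotent. We show
that the answer is negative for groups of that kind:

\begin{maintheorem}\label{th-main}
For each $d \geqslant 2$, there is a group $G$ on $d$ generators such that
\begin{enumerate}[a)]
  \item $G$ is residually torsion-free nilpotent, hence orderable,
  \item $G$ is Engel, and any $d-1$ elements of $G$ generate a nilpotent subgroup,
  \item $G$ is not fully orderable.
\end{enumerate}
\end{maintheorem}

By Mal'cev's theorem, the number $d-1$ cannot be increased. Theorem~\ref{th-main}
also shows that there is no $k$ for which the full orderability of an orderable
group follows from that of its $k$-generator subgroups. One might then suspect that
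fully orderable Engel groups have to be locally nilpotent. This fails as well:

\begin{maintheorem}\label{th-positive}
For each $d \geqslant 2$, there is a non-nilpotent group $H$ on $d$ generators
which has properties a) and b) above and which is fully orderable. Moreover, the
group $G$ of Theorem~\ref{th-main} can be chosen so that $H$ is its quotient by a
nilpotent normal subgroup.
\end{maintheorem}

The difficulty in Theorem~\ref{th-main} is that no torsion-free nilpotent quotient
can witness \eqref{eq-basic}, whereas the Golod--Shafarevich inequality only
controls the size of such quotients. It does not tell whether a given relation is a
consequence of those that one imposes, and we have to exclude infinitely many
relations.

In Section~\ref{section-groups}, we recall Ohnishi's criterion and some facts about
unipotent actions.

In Section~\ref{section-branching}, we introduce \emph{branching algebras}. These
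are graded algebras in which terms of highest degree retain the first letter of a
product. Such terms can cancel in a sum of group elements, but they cannot cancel in
a sum of tensor squares (Section~\ref{subsection-squares}). We then adapt Golod's
method so as to produce branching algebras that satisfy a prescribed countable list
of requirements (Section~\ref{subsection-existence}).

In Section~\ref{section-constructions}, we obtain $H$ as a group of units in a
branching algebra $B$ (Section~\ref{subsection-H}). We then build the extension $G$
of $H$, on the same number of generators, in which $1 \otimes 1 \in B \otimes B$
plays the role of $a$ in \eqref{eq-basic}
(Sections~\ref{subsection-module} and~\ref{subsection-G}).

\section{Orderable groups}\label{section-groups}

We write $g^h := h^{-1}gh$ and $[g,h] := g^{-1}h^{-1}gh$. Vector spaces, algebras
and tensor products are over $\Q$. Groups and linear maps act on the right, so that
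$\varphi\psi$ means $\varphi$ followed by $\psi$.

\subsection{Cones}

A \emph{cone} in a group $G$ is a possibly empty subset $P$ with $1 \notin P$ which
is closed under products and conjugation. Cones correspond to partial orders through
the rule $g<h \Longleftrightarrow g^{-1}h \in P$. The order is total if and only if
$G = P \cup \{1\} \cup P^{-1}$.

For $a \in G$, let $S(a)$ denote the set of non-empty products of conjugates of $a$.
If $G$ is totally ordered, then all elements of $S(a)$ have the sign of $a$. In
particular, if $G$ is orderable and $a \neq 1$, then $1 \notin S(a)$. We include the
short proof of Ohnishi's criterion.

\begin{lemma}[\cite{Ohnishi}]\label{lem-Ohnishi}
An orderable group $G$ is fully orderable if and only if
\begin{equation}\label{eq-Ohnishi}
  S(b) \cap S(c) \neq \varnothing \quad\text{for all $a \in G$ and all $b,c \in S(a)$.}
\end{equation}
\end{lemma}

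\begin{proof}
Note that $XY=YX$ for any subsets $X,Y \subseteq G$ closed under conjugation.

Let $b,c \in S(a)$ with $S(b) \cap S(c)=\varnothing$. Then $a \neq 1$, so
$1 \notin S(b) \cup S(c)$. Thus
\[ S(b) \cup S(c)^{-1} \cup S(b)S(c)^{-1} \]
is a cone. We have $b>1>c$ for the corresponding order, which therefore has no total
extension.

Conversely, assume \eqref{eq-Ohnishi}. By Zorn's lemma, it suffices to show that a
maximal cone $P$ is total. Assume for contradiction that
$a \notin P \cup \{1\} \cup P^{-1}$. By maximality, the set
$P \cup S(a) \cup PS(a)$ contains $1$, so there is a $c \in S(a) \cap P^{-1}$. The
same argument for $a^{-1}$ gives a $b \in S(a) \cap P$. Then $S(b) \subseteq P$ and
$S(c) \subseteq P^{-1}$ are disjoint, contradicting \eqref{eq-Ohnishi}.
\end{proof}

We will use the fact that residually torsion-free nilpotent groups are orderable
(see \cite{MuRhem}), as well as the following case of Mal'cev's theorem.

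\begin{theorem}[\cite{Malcev}]\label{th-Malcev}
Torsion-free nilpotent groups are fully orderable.
\end{theorem}

\subsection{Unipotent actions}

A group acts \emph{unipotently} on a vector space $M$, of any dimension, if it
preserves a finite chain of subspaces from $M$ to $0$ and acts trivially on the
factors. Its image in $\GL(M)$ is then torsion-free and nilpotent. Extensions of
unipotent actions are unipotent. So are tensor products: given descending chains
$(M_i)$ and $(M'_j)$, one takes the chain of subspaces
$\sum_{i+j=k} M_i \otimes M'_j$.

\begin{lemma}\label{lem-Engel-extension}
Let $g,h \in \GL(M)$ preserve a subspace $M'$. Suppose that $h$ is unipotent and
that $[g,{}_n h]$ acts trivially on $M'$ and on $M/M'$. Then $[g,{}_m h]=1$ for all
sufficiently large $m$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the space of endomorphisms of $M$ that vanish on $M'$ and take values
in $M'$. We have $[g,{}_n h] \in 1+\Psi$. Since $\Psi\Psi=0$, we have
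\[ [1+\psi,h] = 1+(h^{-1}\psi h-\psi) \]
for all $\psi \in \Psi$. The operator $\psi \mapsto h^{-1}\psi h$ on
$\operatorname{End}(M)$ is a product of two commuting unipotent operators, so it is
unipotent. The result follows.
\end{proof}

\section{Branching algebras}\label{section-branching}

From now on, we fix $d \geqslant 2$. Let $F := \Q\langle x_1,\ldots,x_d\rangle$ be
the free unital associative algebra, graded by the length of words, and let $F_+$ be
its ideal of elements without constant term. By a \emph{graded quotient}, we mean an
algebra $B = F/J = \bigoplus_{n \geqslant 0} B_n$ where $J$ is a proper homogeneous
ideal. We use the same notation for elements of $F$ and for their images in $B$.
Products of subspaces are understood as linear spans of products.

\subsection{Leading spaces}

\begin{definition}\label{def-branching}
Let $\ell \geqslant 1$. A graded quotient $B$ is \textbf{$\ell$-branching} if for
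each non-zero homogeneous $u \in B$, we have
\[ x_1 B_\ell\, u \not\subseteq x_2 B \qquad\text{and}\qquad
   x_2 B_\ell\, u \not\subseteq x_1 B. \]
\end{definition}

Such an algebra has non-zero homogeneous elements of arbitrarily large degree, so it
is infinite-dimensional. Until the end of Section~\ref{subsection-squares}, we fix an
$\ell$-branching algebra $B$.

Let $W \subseteq B$ be a non-zero finite-dimensional subspace. We write $\deg W$ for
the largest $n$ such that the projection of $W$ to $B_n$ is non-zero. We call this
projection the \emph{leading space} of $W$ and we denote it by $\lead(W)$.

Given a word $w = x_{i_1}\cdots x_{i_m}$, set
\[ s_w := (1+x_{i_1})\cdots(1+x_{i_m}). \]
For $i \in \{1,2\}$, let $X_i$ be the set of words of length $\ell+1$ that start with
$x_i$, and set
\[ W^{(i)} := \sum_{w \in X_i} s_w W. \]

\begin{lemma}\label{lem-leading}
For all non-zero finite-dimensional subspaces $W_1,W_2 \subseteq B$, we have
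$W_1^{(1)} \neq W_2^{(2)}$.
\end{lemma}

\begin{proof}
Let $i \in \{1,2\}$ and set $N := \deg W_i+\ell+1$. Each $s_w$ is the sum of $w$ and
of shorter words. So the elements of $W_i^{(i)}$ have no component of degree $>N$,
and the projection of $W_i^{(i)}$ to $B_N$ is $x_i B_\ell \lead(W_i)$. By
Definition~\ref{def-branching}, this space is not contained in $x_{3-i}B$. In
particular it is non-zero, so it is the leading space of $W_i^{(i)}$. Thus
$\lead(W_2^{(2)})$ is contained in $x_2B$, whereas $\lead(W_1^{(1)})$ is not.
\end{proof}

\subsection{Sums of squares}\label{subsection-squares}

A positive semidefinite tensor determines the span of the vectors it is made of:

\begin{lemma}\label{lem-squares}
Let $(u_k)$ and $(v_l)$ be finite families in a vector space with
$\sum_k u_k \otimes u_k = \sum_l v_l \otimes v_l$. Then they have the same span.
\end{lemma}

\begin{proof}
For each linear form $\lambda$, we have
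$\sum_k \lambda(u_k)^2=\sum_l \lambda(v_l)^2$ in $\Q$. So $\lambda$ vanishes on one
family if and only if it vanishes on the other.
\end{proof}

\begin{proposition}\label{prop-separation}
Let $(u_k)$ and $(v_l)$ be non-empty finite families of non-zero elements of $B$.
Then in $B \otimes B$, we have
\[ \sum_k \sum_{w \in X_1} s_w u_k \otimes s_w u_k \neq
   \sum_l \sum_{w \in X_2} s_w v_l \otimes s_w v_l. \]
\end{proposition}

\begin{proof}
Let $W_1$ and $W_2$ be the spans of $(u_k)$ and $(v_l)$. By Lemma~\ref{lem-squares},
an equality would give $W_1^{(1)}=W_2^{(2)}$, contradicting Lemma~\ref{lem-leading}.
\end{proof}

\subsection{Existence of branching algebras}\label{subsection-existence}

We rely on the Golod--Shafarevich theorem in the following form (see also
\cite[Section~2]{Ershov}).

\begin{theorem}[\cite{GS}]\label{th-GS}
Let $R$ be a set of non-zero homogeneous elements of $F$ of degree at least $2$.
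Suppose that there is a $\tau \in (0,1)$ with
\[ 1-d\tau+\sum_{r \in R}\tau^{\deg r}<0. \]
Then the quotient of $F$ by the ideal generated by $R$ is infinite-dimensional.
\end{theorem}

Let $\widehat F := \prod_{n \geqslant 0} F_n$ be the algebra of non-commutative power
series, and write $\widehat F_{\geqslant n} := \prod_{m \geqslant n} F_m$. We say that
$f \in \widehat F$ \emph{vanishes} in a graded quotient $B$ if all its homogeneous
components do, i.e. if its image in $\widehat B := \prod_n B_n$ is zero.

\begin{definition}
A \textbf{requirement} is a sequence $(R_n)_{n \geqslant 1}$ of sets
$R_n \subseteq \widehat F_{\geqslant n}$ with $|R_n| \leqslant (d-1)^n$. A graded
quotient $B$ \textbf{meets} this requirement if there is an $n$ such that all
elements of $R_n$ vanish in $B$.
\end{definition}

Golod's argument \cite{Golod} shows that countably many requirements can be met in an
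infinite-dimensional algebra. In order to obtain a branching one, we allow each
letter $x_1$ or $x_2$ to be deleted, provided that the deletion is recorded in an
auxiliary algebra. The deletions are kept far apart, so that there are few enough
records for Theorem~\ref{th-GS} to apply.

\begin{proposition}\label{prop-existence}
There is an $\ell \geqslant 1$ such that any countable family of requirements is met
by some $\ell$-branching algebra.
\end{proposition}

\begin{proof}
Choose a real number $\tau$ with $\frac1d<\tau<\frac1{d-1}$, and set
$\sigma := (d-1)\tau<1$. Choose $\ell \geqslant 1$ with
\begin{equation}\label{eq-ell}
  2(d-1)\sigma^\ell<1-\sigma.
\end{equation}

\textbf{Step 1: patterns.} Call \emph{pattern} a word in three letters $y_0,y_1,y_2$
in which any two occurrences of letters from $\{y_1,y_2\}$ are separated by at least
$\ell$ letters $y_0$. Write $|\pi|$ for the length of a pattern $\pi$ and $|\pi|_0$
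for its number of letters $y_0$. We claim that
\begin{equation}\label{eq-convergence}
  \sum_{\pi}(d-1)^{|\pi|}\tau^{|\pi|_0}<\infty.
\end{equation}
Indeed, the powers of $y_0$ contribute $(1-\sigma)^{-1}$, and the patterns with
exactly $r \geqslant 1$ letters from $\{y_1,y_2\}$ contribute
\[ \frac{(2(d-1))^r\,\sigma^{\ell(r-1)}}{(1-\sigma)^{r+1}}. \]
These terms are summable by \eqref{eq-ell}.

Factors of patterns are patterns. So the patterns form a basis of an algebra $D$,
the quotient of $\Q\langle y_0,y_1,y_2\rangle$ by the span of all other words. Let
$\Delta \colon F \longrightarrow F \otimes D$ be the algebra morphism given by
\[ \Delta(x_i) := \begin{cases}
     x_i \otimes y_0+1 \otimes y_i & \text{if $i \in \{1,2\}$,}\\
     x_i \otimes y_0 & \text{otherwise.}
   \end{cases} \]
For $f \in F$, write $\Delta(f)=\sum_\pi f_\pi \otimes \pi$. The coefficient $f_\pi$
lies in $F_{|\pi|_0}$, and it only depends on the component of $f$ of degree $|\pi|$.
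This allows us to define $f_\pi$ for all $f \in \widehat F$. If
$f \in \widehat F_{\geqslant n}$, then $f_\pi=0$ whenever $|\pi|<n$.

\textbf{Step 2: the coefficient algebra.} Enumerate the requirements as
$(R_{j,n})_{n \geqslant 1}$, for $j \geqslant 1$. By \eqref{eq-convergence}, there are
integers $n_j \geqslant 4$ with
\[ \sum_j \sum_{|\pi| \geqslant n_j}(d-1)^{|\pi|}\tau^{|\pi|_0}<d\tau-1. \]
Let $R$ be the set of non-zero coefficients $f_\pi$ of elements
$f \in \bigcup_j R_{j,n_j}$. A pattern of length at least $4$ has at least two
letters $y_0$, so the elements of $R$ have degree at least $2$. Since
$|R_{j,n_j}| \leqslant (d-1)^{n_j}$, we have
$\sum_{r \in R}\tau^{\deg r}<d\tau-1$. By Theorem~\ref{th-GS}, the ideal $I_0$
generated by $R$ has infinite codimension, so it contains no $F_n$. Set
\[ I := \{f \in F : F_n f \subseteq I_0 \text{ for all sufficiently large $n$}\}. \]
This is a homogeneous two-sided ideal which contains $I_0$ and does not contain $1$.
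If $F_\ell f \subseteq I$, then $f \in I$. So the algebra $A := F/I$ satisfies
\begin{equation}\label{eq-no-socle}
  A_\ell\, f \neq 0 \quad\text{for all $f \in A \setminus \{0\}$.}
\end{equation}

\textbf{Step 3: the branching algebra.} Let $J$ be the kernel of the morphism
$F \longrightarrow A \otimes D$ induced by $\Delta$, that is,
\[ J=\{f \in F : f_\pi \in I \text{ for all patterns $\pi$}\}. \]
This is a proper homogeneous ideal, and $B := F/J$ meets each requirement because
$R \subseteq I$. We regard $B$ as a subalgebra of $A \otimes D$.

Let $u=\sum_\pi u_\pi \otimes \pi$ be a non-zero homogeneous element of $B$ and let
$i \in \{1,2\}$. Pick a pattern $\pi$ with $u_\pi \neq 0$. By \eqref{eq-no-socle},
there is a word $w$ of length $\ell$ with $wu_\pi \neq 0$ in $A$. The word
$y_i y_0^\ell \pi$ is a pattern, and its coefficient in the element $x_i w u$ of $B$
is $wu_\pi$. But all patterns occurring in elements of $x_{3-i}B$ start with $y_0$ or
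$y_{3-i}$. So $x_i w u \notin x_{3-i}B$, and $B$ is $\ell$-branching.
\end{proof}

\section{Constructions of Engel groups}\label{section-constructions}

Let $\Gamma$ be the free group on generators $s_1,\ldots,s_d$, with lower central
series $\Gamma=\Gamma_1 \supseteq \Gamma_2 \supseteq \cdots$. We identify $\Gamma$
with a group of units of $\widehat F$ through the Magnus embedding
$s_i \mapsto 1+x_i$. In particular $s_w \in \Gamma$ for each word $w$. Recall
\cite[Chapter~5]{MKS} that $\Gamma_n \subseteq 1+\widehat F_{\geqslant n}$ and that
$\Gamma/\Gamma_n$ is torsion-free.

\subsection{A fully orderable Engel group}\label{subsection-H}

We consider three countable families of requirements.

\begin{description}
  \item[R1] For $f_1,\ldots,f_{d-1} \in F_+$, let $R_n$ be the set of products of $n$
  factors taken among $f_1,\ldots,f_{d-1}$.

  \item[R2] For $g,h \in \Gamma$, let $R_n := \{[g,{}_n h]-1\}$.

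  \item[R3] For $a \in \Gamma$ and $b,c \in S(a)$, let $R_n := \{b_n-c_n\}$, where
  $b_n \in S(b)$ and $c_n \in S(c)$ are chosen to be congruent modulo $\Gamma_n$.
\end{description}

The choice in \textbf{R3} is possible by Theorem~\ref{th-Malcev} and
Lemma~\ref{lem-Ohnishi}, applied to $\Gamma/\Gamma_n$. For the rest of the paper, we
fix an $\ell$-branching algebra $B$ that meets all these requirements, as given by
Proposition~\ref{prop-existence}.

By \textbf{R1}, any $d-1$ elements of $B_+ := \bigoplus_{n>0} B_n$ generate a
nilpotent non-unital subalgebra. In particular, the elements of $B_+$ are nilpotent,
so $1+B_+$ is a group. The morphism $\widehat F \longrightarrow \widehat B$ therefore
restricts to a group morphism
\[ \Gamma \longrightarrow 1+B_+ \; ; \; g \mapsto \overline g. \]
Let $H$ be its image. We let $\Gamma$ act on $B$ by right multiplication.

\begin{lemma}\label{lem-unipotent}
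Any $d-1$ elements $g_1,\ldots,g_{d-1}$ of $\Gamma$ generate a group that acts
unipotently on $B$.
\end{lemma}

\begin{proof}
The non-unital algebra $C$ generated by the elements $\overline{g_i}-1$ is nilpotent.
So the chain $B \supseteq BC \supseteq BC^2 \supseteq \cdots$ reaches $0$, and each
$g_i$ acts trivially on its factors.
\end{proof}

\begin{proposition}\label{prop-H}
The group $H$ has properties a) and b) of Theorem~\ref{th-main}. It is fully
orderable and it is not nilpotent.
\end{proposition}

\begin{proof}
The group $H$ acts faithfully on $B$, and it acts unipotently on each quotient
$B/\bigoplus_{m \geqslant n} B_m$. This gives a). Property b) follows from
\textbf{R2} and Lemma~\ref{lem-unipotent}.

The map $g \mapsto \overline g$ sends $S(a)$ onto $S(\overline a)$ for each
$a \in \Gamma$. So \textbf{R3} gives \eqref{eq-Ohnishi} in $H$, and $H$ is fully
orderable by Lemma~\ref{lem-Ohnishi}.

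Assume for contradiction that $H$ is nilpotent. Being finitely generated, it is then
a product $\langle h_1\rangle\cdots\langle h_m\rangle$ of finitely many cyclic
subgroups. Each $\langle h_i\rangle$ spans a finite-dimensional subspace of $B$, since
$h_i-1$ is nilpotent. So the span of $H$ is finite-dimensional. But this span is a
subalgebra containing $x_1,\ldots,x_d$, so it is $B$: a contradiction.
\end{proof}

\subsection{Admissible modules}\label{subsection-module}

Proposition~\ref{prop-separation} suggests looking for a counterexample in the
semidirect product $H \ltimes (B \otimes B)$. We want to reach the element
$1 \otimes 1$ without adding a generator, so we will work with slightly larger
modules.

\begin{definition}
A $\Q\Gamma$-module is \textbf{admissible} if it has a finite chain of submodules,
from the whole module to $0$, each factor of which is isomorphic to the trivial module
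$\Q$, to $B$, or to $B \otimes B$ with the diagonal action.
\end{definition}

\begin{lemma}\label{lem-admissible}
Let $M$ be admissible. Then the image of $\Gamma$ in $\GL(M)$ has property b) of
Theorem~\ref{th-main}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-unipotent}, any $d-1$ elements of $\Gamma$ generate a group that
acts unipotently on each factor, hence on $M$. Its image is thus nilpotent. In
particular, each element of $\Gamma$ is unipotent on $M$.

Let $g,h \in \Gamma$. The action of $\Gamma$ on each factor goes through the Engel
group $H$, so $[g,{}_n h]$ acts trivially on all factors for large $n$. By
Lemma~\ref{lem-Engel-extension} and induction on the length of the chain, it acts
trivially on $M$ for large $n$.
\end{proof}

We will define actions of $\Gamma$ by giving nilpotent operators $x_i$ and letting
$s_i$ act as $1+x_i$. Let $\varepsilon_1 B \oplus \varepsilon_2 B$ be the free right
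$B$-module with basis $(\varepsilon_1,\varepsilon_2)$. We extend it to a module
\[ U := \Q e_0 \oplus \Q e_1 \oplus \Q e_2 \oplus \varepsilon_1 B \oplus \varepsilon_2 B \]
by setting
\begin{equation}\label{eq-U}
  e_0x_1=e_1, \qquad e_1x_1=e_2, \qquad e_1x_2=\varepsilon_1, \qquad e_2x_2=\varepsilon_2,
\end{equation}
all other products $e_jx_i$ being zero. This module is admissible. By
Lemma~\ref{lem-admissible}, we may fix an $n \geqslant 1$ such that
\[ r := [s_1,{}_n s_2] \]
acts trivially on $U$.

Let $T$ be the module with basis $(t_0,\ldots,t_{n+1})$ where
\begin{equation}\label{eq-T}
  t_jx_2=t_{j+1} \text{ for $0 \leqslant j<n$} \qquad\text{and}\qquad t_nx_1=t_{n+1},
\end{equation}
all other products $t_jx_i$ being zero. Lastly, let $\widetilde V$ be the module
obtained from the direct sum $T \oplus U$ by changing the value of a single product,
namely
\begin{equation}\label{eq-link}
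  t_{n+1}x_1 := e_0+e_1.
\end{equation}
We write $V := \Q t_1 \oplus \cdots \oplus \Q t_{n+1} \oplus U$. This is a submodule
of $\widetilde V$.

Give weight $j$ to $t_j$, weight $n+2+j$ to $e_j$, and weight $n+5+k$ to
$\varepsilon_1B_k \oplus \varepsilon_2B_k$. Each $x_i$ sends a vector of given weight
to a sum of vectors of larger weights. So $\Gamma$ acts unipotently on the
finite-dimensional space $\widetilde V/(\varepsilon_1B \oplus \varepsilon_2B)$. It
follows that $V$ has a finite chain of submodules with factors $\Q$ and $B$, and that
$V \otimes V$ is admissible.

\begin{lemma}\label{lem-translation}
The element $r$ acts trivially on $V$, and $t_0r=t_0+(-1)^n t_{n+1}$ in
$\widetilde V$.
\end{lemma}

\begin{proof}
We first prove this for the action of $\Gamma$ on the direct sum $T \oplus U$. There,
the element $r$ acts trivially on $U$ by our choice of $n$. In $\widehat F$, we have
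\[ r \in 1+\sum_{k=0}^n(-1)^k\binom nk x_2^k x_1 x_2^{n-k}+\widehat F_{\geqslant n+2}. \]
The only word of length at least $n+1$ that acts non-trivially on $T$ is $x_2^nx_1$.
It sends $t_0$ to $t_{n+1}$ and the other basis vectors to $0$. So $r$ acts on
$T \oplus U$ as claimed.

It remains to see that \eqref{eq-link} does not alter the action of $r$. Let $k_1,k_2$
be the operators by which $s_1,s_2$ act on the direct sum. Let $\varphi$ be the linear
map that sends $t_{n+1}$ to $e_0$ and vanishes on $U$ and on $t_0,\ldots,t_n$. We have
$\varphi^2=0$. We have $\varphi x_2=0$ because $e_0x_2=0$, and $x_2\varphi=0$ because
$x_2$ takes values in $\Q t_1 \oplus \cdots \oplus \Q t_n \oplus U$. So
$\theta := 1+\varphi$ is invertible and commutes with $k_2$. Since
\[ t_{n+1}\theta k_1=(t_{n+1}+e_0)k_1=t_{n+1}+e_0+e_1, \]
the generators $s_1,s_2$ act on $\widetilde V$ as $\theta k_1$ and $k_2$. Now
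\[ [\theta k_1,k_2]=k_1^{-1}\theta^{-1}k_2^{-1}\theta k_1k_2=[k_1,k_2], \]
whence $[\theta k_1,{}_n k_2]=[k_1,{}_n k_2]$.
\end{proof}

\subsection{A partial order without total extension}\label{subsection-G}

Consider the truncated tensor algebra
\[ M := \Q \oplus V \oplus (V \otimes V), \]
in which products of three elements of $V$ are zero. The action of each
$g \in \Gamma$ on $V$ extends to an algebra automorphism $\xi \mapsto \xi^g$ of $M$.
The set
\[ E := 1+V+(V \otimes V) \]
is a group under multiplication. Its subgroup $1+(V \otimes V)$ is central, and for
$v,v' \in V$ and $z,z' \in V \otimes V$, we have
\begin{equation}\label{eq-commutator}
  [1+v+z,\,1+v'+z']=1+v \otimes v'-v' \otimes v.
\end{equation}
We identify $E$ with a subgroup of $\GL(M)$ through right multiplication.

Define a linear action $\ast$ of the free group $\Gamma$ on $M$ by
\[ \xi \ast s_2 := \xi^{s_2}(1+t_1) \qquad\text{and}\qquad
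   \xi \ast s_i := \xi^{s_i} \text{ for $i \neq 2$}. \]
Let $G$ be the image of $\Gamma$ in $\GL(M)$ for this action. For each $g \in \Gamma$,
there is an $\eta_g \in E$ such that
\begin{equation}\label{eq-affine}
  \xi \ast g=\xi^g\eta_g \quad\text{for all $\xi \in M$}.
\end{equation}
Indeed, operators of this form are closed under composition and inversion. By
\eqref{eq-affine}, conjugating an element $\zeta \in E$ by the image of $g$ in $G$
yields the element
\begin{equation}\label{eq-conjugation}
  \eta_g^{-1}\zeta^g\eta_g \in E.
\end{equation}
Note that $V \otimes V$ is a submodule of $(M,\ast)$ on which the action is diagonal.
Identifying $1$ with $t_0$, the quotient $M/(V \otimes V)$ is $\widetilde V$.

\begin{proposition}\label{prop-G}
The group $G$ has properties a) and b) of Theorem~\ref{th-main}. It has a nilpotent
normal subgroup with quotient $H$.
\end{proposition}

\begin{proof}
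The module $(M,\ast)$ has a chain with factors $\Q$, $V$ and $V \otimes V$, so it is
admissible. Lemma~\ref{lem-admissible} gives b).

Extend the weights from $V$ to $M$, by giving weight $0$ to $1$ and by adding weights
in tensor products. Let $M_{\geqslant k}$ be the span of vectors of weight at least
$k$. Each operator $\xi \mapsto \xi \ast s_i-\xi$ is nilpotent and maps
$M_{\geqslant k}$ into $M_{\geqslant k+1}$. So $G$ preserves each $M_{\geqslant k}$ and
acts unipotently on $M/M_{\geqslant k}$. Since $\bigcap_k M_{\geqslant k}=0$, this
gives a).

Since $B$ occurs as a factor of $M$, the morphism $\Gamma \longrightarrow H$ goes
through $G$. The kernel of $G \longrightarrow H$ acts trivially on each factor $\Q$,
$B$ or $B \otimes B$ of $M$, so it is nilpotent.
\end{proof}

\begin{lemma}\label{lem-a}
The element
$a := 1+\varepsilon_1 \otimes \varepsilon_2-\varepsilon_2 \otimes \varepsilon_1$ of $E$
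lies in $G$.
\end{lemma}

\begin{proof}
Let $L$ be the set of $v \in V$ such that $1+v+z \in G$ for some $z \in V \otimes V$.
This is an additive subgroup of $V$. It is invariant under $\Gamma$ by
\eqref{eq-conjugation}, hence under the operators $x_i=s_i-1$.

By Lemma~\ref{lem-translation} and \eqref{eq-affine}, the image of $r$ in $G$ is an
element of $E$ of the form $1+(-1)^nt_{n+1}+z$. So $t_{n+1} \in L$. By \eqref{eq-U} and
\eqref{eq-link}, the vectors
\[ t_{n+1}x_1x_2=\varepsilon_1 \qquad\text{and}\qquad t_{n+1}x_1^3x_2=\varepsilon_2 \]
lie in $L$ as well. We conclude with \eqref{eq-commutator}.
\end{proof}

\begin{proposition}\label{prop-not-full}
The group $G$ is not fully orderable.
\end{proposition}

\begin{proof}
The decomposition of $V$ as a direct sum of vector spaces gives a projection of
$V \otimes V$ onto $\varepsilon_1B \otimes \varepsilon_2B \simeq B \otimes B$. For
$z \in V \otimes V$, let $\rho(1+z) \in B \otimes B$ be the projection of $z$. So $\rho$
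is a group morphism from $1+(V \otimes V)$ to $(B \otimes B,+)$.

Let $a \in G$ be as in Lemma~\ref{lem-a} and let $g \in \Gamma$. Since $a$ is central in
$E$, it follows from \eqref{eq-conjugation} that its conjugate by the image of $g$ is
\[ a^g=1+\varepsilon_1\overline g \otimes \varepsilon_2\overline g
        -\varepsilon_2\overline g \otimes \varepsilon_1\overline g. \]
Thus $\rho(a^g)=\overline g \otimes \overline g$. Consider the elements
\[ b := \prod_{w \in X_1} a^{s_w} \qquad\text{and}\qquad c := \prod_{w \in X_2} a^{s_w} \]
of $S(a)$. Assume for contradiction that $S(b) \cap S(c) \neq \varnothing$. Then there
are non-empty finite families $(g_k)$ and $(h_l)$ in $\Gamma$ with
$\prod_k b^{g_k}=\prod_l c^{h_l}$. Applying $\rho$, we obtain
\[ \sum_k\sum_{w \in X_1} s_w\overline{g_k} \otimes s_w\overline{g_k}
  =\sum_l\sum_{w \in X_2} s_w\overline{h_l} \otimes s_w\overline{h_l}. \]
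The elements $\overline{g_k}$ and $\overline{h_l}$ are units of $B$, so they are
non-zero. This contradicts Proposition~\ref{prop-separation}. Therefore
$S(b) \cap S(c)=\varnothing$. By Lemma~\ref{lem-Ohnishi} and its proof, there is a
partial order on $G$ with $b>1>c$, and it has no total extension.
\end{proof}

Propositions~\ref{prop-G} and~\ref{prop-not-full} prove Theorem~\ref{th-main}.
Propositions~\ref{prop-H} and~\ref{prop-G} prove Theorem~\ref{th-positive}.

\begin{remark}
The requirements \textbf{R3} are only used for Theorem~\ref{th-positive}. If
$d \geqslant 3$, then \textbf{R2} is superfluous, since a group whose two-generator
subgroups are nilpotent is Engel.
\end{remark}

Our construction does not tell whether the obstruction in $G$ can be removed by
enlarging the group without losing the Engel condition.

\begin{question}
Does every orderable Engel group embed into a fully orderable Engel group?
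\end{question}

\end{document}
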